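\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\dm}{\,dm}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Isometries of symmetric Hardy spaces]
{Surjective Isometries of Hardy Spaces with an Arbitrary Symmetric Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the surjective linear isometries between the Hardy spaces
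\(H(X)\) built on symmetric (rearrangement-invariant) spaces \(X\) on the
unit circle. The Banach space \(H(X)\) determines the norm of \(X\), and
unless this is an \(L^p\) norm, every surjective isometry is a unimodular
multiple of a rotation. This extends the classification of de Leeuw, Rudin
and Wermer, Nagasawa, and Forelli from \(H^p\) to all symmetric norms,
including those of Orlicz, Lorentz and Marcinkiewicz spaces. It follows from
a theorem on general Banach function spaces, which also gives the
surjective isometries of Hardy spaces with variable exponent.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Write \(\D\) for the open unit disk, \(\T\) for the unit circle, and \(m\)
for Lebesgue measure on \(\T\) with \(m(\T)=1\). A \emph{Banach function
space} is a Banach space \(X\) of complex measurable functions on \(\T\),
with continuous inclusions \(L^\infty\subset X\subset L^1\), such that
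\[
 |f|\le|g|\ \Longrightarrow\ \norm f_X\le\norm g_X,
 \qquad
 0\le f_n\uparrow f\ \Longrightarrow\ \norm{f_n}_X\uparrow\norm f_X .
\]
Here \(\norm f_X=\infty\) if \(f\notin X\). The second condition is the
Fatou property. Identifying functions in \(H^1\) with their boundary values,
we define the Hardy space built on \(X\) by
\[
 H(X):=H^1\cap X,\qquad \norm f_{H(X)}:=\norm f_X .
\]

The space \(X\) is \emph{symmetric} if \(\norm f_X\) depends only on the
distribution of \(|f|\). Symmetric spaces are normalized by
\(\norm 1_X=1\). For them, \(H(X)\) consists of the analytic functions with
\(\sup_{r<1}\norm{f(r\,\cdot)}_X<\infty\), and this supremum is the norm.
The examples include \(H^p=H(L^p)\) and the Hardy--Orlicz, Hardy--Lorentz and
Hardy--Marcinkiewicz spaces. All isometries in this paper are complex-linear,
and \(X=Y\) always means that the two norms are equal.

For \(X=L^p\), the surjective isometries were found by Nagasawa
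\cite{Nagasawa} when \(p=\infty\), by de Leeuw, Rudin and Wermer \cite{dLRW}
when \(p=1,\infty\), and by Forelli \cite{Forelli} in the remaining cases.

\begin{theoremA}[\cite{Nagasawa,dLRW,Forelli}]
Let \(1\le p\le\infty\), \(p\ne2\). The surjective isometries of \(H^p\) are
the operators
\[
 Tf=\lambda\,(\varphi')^{1/p}\,(f\circ\varphi),
\]
where \(\lambda\in\T\) and \(\varphi\) is an automorphism of \(\D\).
\end{theoremA}

Plotkin \cite{Plotkin} and Rudin \cite{Rudin} proved equimeasurability
theorems that place Forelli's argument in the setting of arbitrary subspaces
of \(L^p\). Theorem~A now has versions for Bergman spaces, vector-valued
functions and domains in \(\mathbb C^n\); see \cite{Kolaski,PKLin,CLLL}. In
all of them the norm is an \(L^p\) norm.

For the function spaces themselves, the theory has long been free of this
restriction. Lumer \cite{Lumer} described the surjective isometries of
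reflexive Orlicz spaces. Zaidenberg \cite{Zaidenberg} proved that on every
symmetric space other than \(L^2\) they are weighted composition operators.
The real case is due to Kalton and Randrianantoanina \cite{KR}, and a
noncommutative version to Huang and Sukochev \cite{HS}.

Much less is known for \(H(X)\). The geometry of these spaces was studied by
Bryskin and Sedaev \cite{BryskinSedaev}, and the question of their isometric
structure goes back to Semenov's problem note \cite{Semenov} of 1978, which
singles out the Lorentz case. The later papers
\cite{CC,Astashkin1,Astashkin2} deal with extreme points in that case. We
know of no published description of the surjective isometries for general
symmetric norms, or even for Orlicz norms.

Our aim is to give this description for every symmetric space. Neither
classical method applies directly. Equimeasurability relies on the explicit
form of the integrals \(\int|1+\zeta f|^p\dm\). Lumer's method relies on the
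Hermitian operators of multiplication by real functions, which do not
preserve analyticity. Indeed, for \(p\ne2\) the only bounded Hermitian
operators on \(H^p\) are the real scalars; see \cite{BP}. We use the
following substitute. If \(M_z\) is multiplication by \(z\) and
\(Bf=(f-f(0))/z\), then
\begin{equation}\label{eq:substitute}
 (M_z+B)f=(z+\overline z)f\quad\text{on }\T,
 \qquad\text{provided that } f(0)=0 .
\end{equation}
Thus \(M_z+B\) acts as a real multiplier on a hyperplane. We show that the
image of this hyperplane under a surjective isometry contains enough
functions of prescribed modulus to identify the image of \(M_z\).

This part of the argument does not need symmetry. Let \(Y'\) be the associate
space of a Banach function space \(Y\), with norm
\(\norm g_{Y'}=\sup\{\int|fg|\dm:\norm f_Y\le1\}\). We call \((w,v)\) a
\emph{norming pair} for \(Y\) if
\[
 \essinf w>0,\qquad v\ge0,\qquad
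 \norm w_Y=\norm v_{Y'}=\int_\T wv\dm=1 .
\]
We say that \(Y\) is \emph{nonquadratic} if there is a set \(G\subset\T\) with
\(m(G)>0\) such that, for \(k\in Y\),
\begin{equation}\label{eq:nonquadratic}
 \int_\T k\,\frac vw\dm=0\ \text{ for all norming pairs }(w,v)
 \quad\Longrightarrow\quad k=0\ \text{ a.e. on }G .
\end{equation}
The space \(L^2\) fails this condition, since there \(v=w\). Our first theorem
says that under \eqref{eq:nonquadratic} the surjective isometries of the
Hardy spaces extend to the underlying function spaces.

\begin{theorem}\label{thm:general}
Let \(X\) and \(Y\) be Banach function spaces, at least one of which is
nonquadratic. For a linear map \(T\) defined on \(H(X)\), the following are
equivalent.
\begin{enumerate}[(i)]
\item \(T\) is an isometry of \(H(X)\) onto \(H(Y)\).
\item There are an automorphism \(\varphi\) of \(\D\) and an outer function
\(\psi\) such that
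\[
 Tf=\psi\,(f\circ\varphi)\qquad(f\in H(X)),
\]
and the same formula on \(\T\) defines an isometry of \(X\) onto \(Y\).
\end{enumerate}
\end{theorem}

It would not be enough to exclude Hilbert spaces. For the norm
\[
 \norm f_X=\int_\T\bigl(|f(\zeta)|^2+|f(-\zeta)|^2\bigr)^{1/2}\dm(\zeta),
\]
which is equivalent to that of \(L^1\), the map
\(g(z^2)+zh(z^2)\mapsto h(z^2)+zg(z^2)\) is a surjective isometry of \(H(X)\).
It sends \(1\) to \(z\), so it is not of the form in (ii).

Every symmetric space other than \(L^2\) turns out to be nonquadratic. This
leads to our main result.

\begin{theorem}\label{thm:main}
Let \(X\) and \(Y\) be symmetric spaces.
\begin{enumerate}[(i)]
\item There is an isometry of \(H(X)\) onto \(H(Y)\) if and only if \(X=Y\).
\item If \(X\ne L^p\) for every \(1\le p\le\infty\), then the surjective
isometries of \(H(X)\) are exactly the operators
\[
 (Tf)(z)=\lambda f(\mu z),\qquad \lambda,\mu\in\T .
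\]
\end{enumerate}
\end{theorem}

No separability, smoothness or strict convexity is assumed. In particular,
(ii) covers symmetric renormings of \(L^1\), \(L^2\) and \(L^\infty\). The proof
does not use Theorem~A and recovers it along the way. Part (i) contrasts with
the situation for the underlying lattices, where distinct Orlicz norms can
give isometric spaces \cite{Randrianantoanina}. We do not treat isometries
that are not surjective.

For an application without symmetry, let \(p:\T\to[1,\infty)\) be bounded and
measurable, and put \(H^{p(\cdot)}:=H(L^{p(\cdot)})\), where
\[
 \norm f_{L^{p(\cdot)}}
 =\inf\Bigl\{s>0:\int_\T|f(\zeta)/s|^{p(\zeta)}\dm(\zeta)\le1\Bigr\}.
\]

\begin{corollary}\label{cor:variable}
Let \(p,q:\T\to[1,\infty)\) be bounded measurable functions, not both equal to
\(2\) almost everywhere. The isometries of \(H^{p(\cdot)}\) onto
\(H^{q(\cdot)}\) are exactly the operators \(f\mapsto\psi\,(f\circ\varphi)\),
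where \(\varphi\) is an automorphism of \(\D\), \(\psi\) is outer, and
\[
 q=p\circ\varphi,\qquad |\psi|^{q}=|\varphi'|\qquad\text{a.e. on }\T .
\]
\end{corollary}

\section{Preliminaries}\label{sec:preliminaries}

We refer to \cite{Garnett} for Hardy spaces and to
\cite[Chapters~1 and~2]{BS} for Banach function spaces. By the
Lorentz--Luxemburg theorem, every measurable \(f\) satisfies
\begin{equation}\label{eq:LL}
 \norm f_X=\sup\Bigl\{\int_\T|fg|\dm:\norm g_{X'}\le1\Bigr\}.
\end{equation}
If \(X\) is symmetric, then so is \(X'\), and averaging over the cells of a
finite measurable partition of \(\T\) is a contraction on \(X\). The weak\(^*\)
topology of \(H^\infty\) is the one inherited from \(L^\infty=(L^1)^*\).

Since \(H^\infty\) need not be dense in \(H(X)\), we need two facts on automatic
continuity. Call a sequence \((f_n)\) in \(H(X)\) \emph{negligible} if it is
weakly Cauchy and \(f_n(a)\to0\) for every \(a\in\D\). Call a functional
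\(\ell\in H(X)^*\) \emph{regular} if \(\ell(f_n)\to0\) for every negligible
sequence. The first lemma is a form of the ball topology argument of Godefroy
and Kalton \cite{GK}; compare \cite[Proposition~2.5]{KR}.

\begin{lemma}\label{lem:negligible}
Let \(X,Y\) be Banach function spaces. An isometry \(T\) of \(H(X)\) onto
\(H(Y)\) maps negligible sequences to negligible sequences.
\end{lemma}

\begin{proof}
First let \((f_n)\) be any weakly Cauchy sequence in \(H(X)\). For \(g\in X'\),
the sequence \((f_ng)\) is weakly Cauchy in \(L^1\), and hence weakly
convergent. Let \(f\in H^1\) be the limit for \(g=1\). For general \(g\) the
limit equals \(fg\) on each set \(\{|g|\le j\}\), and therefore almost
everywhere. By \eqref{eq:LL}, \(f\in H(X)\). Thus
\[
 \int_\T f_ng\dm\longrightarrow\int_\T fg\dm\qquad(g\in X'),
\]
and in particular \(f_n\to f\) pointwise in \(\D\).

Now let \((f_n)\) be negligible, so that \(f=0\). Let \(y\in H(Y)\) be the limit
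of \((Tf_n)\) in the same sense. We must show that \(y=0\). Give the closed unit
ball \(\mathcal K\) of \(H(X)^*\) its weak\(^*\) topology, and put
\[
 \Lambda(\Phi)=\lim_{n\to\infty}\Phi(f_n),\qquad \Phi\in\mathcal K .
\]
This is a pointwise limit of continuous functions on a compact Hausdorff
space. By Baire's theorem its points of continuity are dense. The sets
\[
 \mathcal K_1=\Bigl\{h\mapsto\int hg\dm:\norm g_{X'}\le1\Bigr\},\quad
 \mathcal K_2=\Bigl\{h\mapsto\int(Th)g\dm:\norm g_{Y'}\le1\Bigr\}
\]
are absolutely convex and norming, so both are dense in \(\mathcal K\). We have
\(\Lambda=0\) on \(\mathcal K_1\) and \(\Lambda(\Phi)=\Phi(T^{-1}y)\) on
\(\mathcal K_2\). Hence \(\Phi(T^{-1}y)=0\) at every point of continuity
\(\Phi\) of \(\Lambda\), and so \(y=0\).
\end{proof}

The second lemma uses the peak functions of Amar and Lederer \cite{AL}, as in
Ando's work on the predual of \(H^\infty\) \cite{Ando}.

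\begin{lemma}\label{lem:regular}
Let \(Y\) be a Banach function space, and let \(\ell\in H(Y)^*\) be regular.
\begin{enumerate}[(i)]
\item For every \(f\in H(Y)\), the functional \(h\mapsto\ell(hf)\) is
weak\(^*\) continuous on \(H^\infty\).
\item If \(\ell\) vanishes on \(H^\infty\), then \(\ell=0\).
\end{enumerate}
\end{lemma}

\begin{proof}
Given \(0\le u\in L^1\), let \(F\) be an analytic function whose real part is the
Poisson integral of \(u\), and put \(b=F/(1+F)\). Then \(b\) takes its values in
the disk \(\Delta=\{\zeta:|2\zeta-1|\le1\}\), we have \(|b|<1\) in \(\D\), and
\begin{equation}\label{eq:peak}
 |1-b^n|\le n|1-b|\le\frac n{1+u}\qquad\text{a.e. on }\T .
\end{equation}
The powers \(\zeta^n\) converge boundedly and pointwise on \(\Delta\), so they
are weakly Cauchy in \(C(\Delta)\). For \(f\in H(Y)\), the map
\(g\mapsto(g\circ b)f\) is bounded from \(C(\Delta)\) to \(Y\). Hence
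\((b^nf)\) is negligible, and
\begin{equation}\label{eq:peak-limit}
 \ell(b^nf)\longrightarrow0\qquad(f\in H(Y)).
\end{equation}

To prove (ii), take \(u=|f|\). By \eqref{eq:peak}, \((1-b^n)f\in H^\infty\).
Therefore \(\ell(f)=\ell(b^nf)\to0\).

To prove (i), extend \(h\mapsto\ell(hf)\) to a bounded functional on
\(L^\infty\). By the Yosida--Hewitt theorem \cite{YH}, the extension is a sum
\(\ell_a+\ell_s\), where \(\ell_a\) is given by an \(L^1\) function and there are
decreasing sets \(E_j\) with
\[
 m(E_j)\le2^{-j},\qquad \ell_s(g)=\ell_s(g\one_{E_j})\quad(g\in L^\infty).
\]
Take \(u=\sum_{j\ge1}\one_{E_j}\). Then \(|1-b^n|\le n/(1+j)\) on \(E_j\). Letting
\(j\to\infty\), we get \(\ell_s(b^nh)=\ell_s(h)\) for all \(n\) and all
\(h\in H^\infty\). Also \(b^nh\to0\) weak\(^*\), so \(\ell_a(b^nh)\to0\). Now
\eqref{eq:peak-limit}, applied to \(hf\), gives \(\ell_s(h)=0\).
\end{proof}

\section{Inner functions and almost norming functionals}\label{sec:tools}

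\subsection{Correction to an inner function}

Let \(M\) be a weak\(^*\) closed subspace of \(H^\infty\) of finite codimension,
that is, the common kernel of finitely many weak\(^*\) continuous functionals.
If \(\theta\) is a nonconstant inner function and \(c\in H^\infty\), then
\(\theta^nc\to0\) weak\(^*\). Since \(H^\infty/M\) is finite-dimensional,
\begin{equation}\label{eq:distance}
 \inf_{e\in M}\norm{\theta^nc-e}_\infty\longrightarrow0\qquad(n\to\infty).
\end{equation}

Building an inner function by successive orthogonal corrections is an idea of
Aleksandrov \cite{Aleksandrov}. We need to control a quadratic form during the
construction.

\begin{proposition}\label{prop:correction}
Let \(M\) and \(\theta\) be as above, let \(\beta\) be a bounded sesquilinear form
on \(H^\infty\), and put
\[
 \gamma(u)=\re\bigl[\beta(\theta u,\theta u)-\beta(u,u)\bigr].
\]
If \(u\in H^\infty\), \(\norm u_\infty<1\), and \(\varepsilon>0\), then there are
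functions \(u_j\in u+M\) such that
\[
 \norm{u_j}_\infty<1,\qquad \gamma(u_j)\ge\gamma(u)-\varepsilon ,
\]
and \((u_j)\) converges in \(H^2\) to an inner function belonging to \(u+M\).
\end{proposition}

\begin{proof}
Put \(u_0=u\). Suppose that \(u_0,\dots,u_j\in u+M\) have been chosen, with
\(\norm{u_j}_\infty<1\). Let \(c\) be an outer function with
\(|c|=(1-|u_j|)/2\) on \(\T\), and let
\[
 M_j=\Bigl\{e\in M:\int_\T e\,\overline{u_i}\dm=0\ \text{ for }0\le i\le j\Bigr\}.
\]
The sums
\[
 \sum_{n=0}^{N-1}\gamma(\theta^nc)
 =\re\bigl[\beta(\theta^Nc,\theta^Nc)-\beta(c,c)\bigr]
\]
are bounded in \(N\), so \(\limsup_n\gamma(\theta^nc)\ge0\). The function
\(\gamma\) is uniformly continuous on bounded sets, and \(|c|\) is bounded away
from zero. By \eqref{eq:distance} for \(M_j\), we can therefore choose
\(e_j\in M_j\), close to a suitable \(\theta^nc\), such that
\begin{equation}\label{eq:increment}
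 \gamma(e_j)\ge-2^{-j-1}\varepsilon,\qquad
 \tfrac14(1-|u_j|)\le|e_j|\le\tfrac34(1-|u_j|)\quad\text{a.e. on }\T .
\end{equation}
Since \(\gamma(u_j+e_j)+\gamma(u_j-e_j)=2\gamma(u_j)+2\gamma(e_j)\), one of the
two choices \(u_{j+1}=u_j\pm e_j\) gives
\[
 \gamma(u_{j+1})\ge\gamma(u_j)-2^{-j-1}\varepsilon .
\]
Moreover \(\norm{u_{j+1}}_\infty\le\frac34+\frac14\norm{u_j}_\infty<1\), so the
induction continues.

The functions \(u_0,e_0,e_1,\dots\) are orthogonal and \(\norm{u_j}_2\le1\). Hence
\(\sum\norm{e_j}_2^2\le1\), and \((u_j)\) converges in \(H^2\). By
\eqref{eq:increment}, \(\norm{1-|u_j|}_2\le4\norm{e_j}_2\to0\), so the limit is
inner. The sequence is uniformly bounded, so it also converges weak\(^*\), and
the limit lies in \(u+M\).
\end{proof}

\subsection{An estimate for almost norming functionals}

The identity \eqref{eq:substitute} will enter through the following
quantitative form of the fact that real multipliers are Hermitian.

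\begin{lemma}\label{lem:norming}
Let \(X\) be a Banach function space. Suppose that \(x\in X\) and
\(\Psi\in X^*\) have norm at most \(1\), and that \(\Psi(x)=1-\delta\) with
\(0\le\delta\le1\). Then
\[
 \bigl|\Psi(zx)-\overline{\Psi(\overline zx)}\bigr|^2\le8\delta .
\]
\end{lemma}

\begin{proof}
By the Riesz representation theorem, \(\Psi(hx)=\int h\eta\,d\nu\) for
\(h\in C(\T)\), where \(\nu\) is a positive measure of mass at most \(1\) and
\(|\eta|=1\). The difference in question equals
\(\int z(\eta-\overline\eta)\,d\nu\). We have
\[
 \int_\T|\eta-\overline\eta|^2\,d\nu\le8\int_\T(1-\re\eta)\,d\nu\le8\delta ,
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general-proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Assume (ii). For \(f\in H(X)\), the function \(\psi\,(f\circ\varphi)\) belongs to
the Smirnov class and has boundary values in \(Y\subset L^1\). Hence it lies in
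\(H(Y)\). The inverse map \(g\mapsto(g/\psi)\circ\varphi^{-1}\) has the same form,
so it sends \(H(Y)\) into \(H(X)\). This proves (i).

Assume (i). Since (ii) is preserved under taking inverses, we may suppose that
\(Y\) is nonquadratic. Let \(G\) be as in \eqref{eq:nonquadratic}. The operator
\(B\) is bounded on \(H(X)\), because \(|Bx|=|x-x(0)|\) on \(\T\). On \(H(Y)\) define
\[
 V=TM_zT^{-1},\qquad S=TBT^{-1},\qquad \ell(f)=(T^{-1}f)(0).
\]
Then \(V\) is an isometry with range \(\ker\ell\), and \(SV=I\).

Negligible sequences tend to zero locally uniformly, so \(B\) preserves them. By
Lemma~\ref{lem:negligible}, so do \(T\) and \(T^{-1}\). Consequently \(\ell\) and
the functionals \(f\mapsto(Sf)(a)\), \(a\in\D\), are regular, and
Lemma~\ref{lem:regular} applies to them.

For a nonconstant inner function \(\theta\), put
\[
 M_\theta=\{f\in H^\infty:\ell(f)=\ell(\theta f)=0\}.
\]
This subspace is weak\(^*\) closed and has codimension at most \(2\). For
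\(f,g\in H(Y)\), define a function on \(\T\) by
\[
 D(f,g)=(Vf)\,\overline g-f\,\overline{Sg}.
\]

\step{Step 1: \(D(\theta f,\theta g)=D(f,g)\) a.e. on \(G\) for
\(f,g\in M_\theta\).}
Fix a norming pair \((w,v)\) for \(Y\), and let \(W\) be an outer function with
\(|W|=w\). Then \(W\in H(Y)\) and \(1/W\in H^\infty\). Since \(v\in Y'\), the formula
\[
 \beta(u,u')=\int_\T D(Wu,Wu')\,\frac vw\dm
\]
defines a bounded sesquilinear form on \(H^\infty\). We claim that
\begin{equation}\label{eq:beta-small}
 |\beta(u,u)|^2\le8\int_\T(1-|u|^2)\,wv\dm
 \qquad\text{if }\norm u_\infty\le1\text{ and }\ell(Wu)=0 .
\end{equation}
Indeed, consider the functional
\[
 \Phi(g)=\int_\T g\,\overline{Wu}\,\frac vw\dm,\qquad g\in H(Y).
\]
Its norm is at most \(\norm v_{Y'}=1\). Let \(\Psi\in X^*\) be a norm-preserving
extension of \(\Phi\circ T\), and put \(x=T^{-1}(Wu)\). Then \(\norm x_X\le1\) and
\(\Psi(x)=\int|u|^2wv\dm\). As \(x(0)=0\), we have \(Bx=\overline zx\), and so
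\[
 \beta(u,u)=\Phi(V(Wu))-\overline{\Phi(S(Wu))}
 =\Psi(zx)-\overline{\Psi(\overline zx)} .
\]
Thus \eqref{eq:beta-small} follows from Lemma~\ref{lem:norming}.

By Lemma~\ref{lem:regular}(i), the subspace
\[
 M=\{u\in H^\infty:\ell(Wu)=\ell(\theta Wu)=0\}
\]
is weak\(^*\) closed. Let \(u\in M\) with \(\norm u_\infty<1\), let \(\omega\in\T\),
and let \(\varepsilon>0\). Apply Proposition~\ref{prop:correction} to the form
\(\omega\beta\). The resulting functions \(u_j\) lie in \(M\), so
\eqref{eq:beta-small} applies to both \(u_j\) and \(\theta u_j\). Since
\(|u_j|\to1\) in measure and \(wv\in L^1\), both \(\beta(u_j,u_j)\) and
\(\beta(\theta u_j,\theta u_j)\) tend to zero. It follows that
\[
 \re\bigl[\omega\bigl(\beta(\theta u,\theta u)-\beta(u,u)\bigr)\bigr]
 \le\varepsilon .
\]
As \(\omega\) and \(\varepsilon\) are arbitrary,
\(\beta(\theta u,\theta u)=\beta(u,u)\). Homogeneity and polarization give
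\(\beta(\theta u,\theta u')=\beta(u,u')\) for all \(u,u'\in M\).

For \(f,g\in M_\theta\) we may take \(u=f/W\) and \(u'=g/W\). This yields
\[
 \int_\T\bigl[D(\theta f,\theta g)-D(f,g)\bigr]\frac vw\dm=0 .
\]
The function in brackets belongs to \(Y\), because \(f\) and \(g\) are bounded, and
it does not depend on \((w,v)\). By \eqref{eq:nonquadratic} it vanishes almost
everywhere on \(G\).

\step{Step 2: \(S(\theta g)=\theta Sg\) for \(g\in M_\theta\).}
Define bounded operators \(K,L:H^\infty\to L^1\) by
\[
 Kf=\overline\theta\,V(\theta f)-Vf,\qquad
 Lg=\overline\theta\,S(\theta g)-Sg .
\]
Step~1 says that \((Kf)\overline g=f\,\overline{Lg}\) on \(G\) for
\(f,g\in M_\theta\). Fix a nonzero \(f\in M_\theta\). Then \(f\ne0\) almost
everywhere, and with \(c=\overline{Kf/f}\) we obtain
\begin{equation}\label{eq:Lg}
 Lg=cg\quad\text{a.e. on }G\qquad(g\in M_\theta).
\end{equation}
By \eqref{eq:distance}, there are \(g_n\in M_\theta\) with
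\(\norm{g_n-\theta^n}_\infty\to0\). Put \(s_n=\overline\theta^{\,n}S(\theta^n)\).
Then
\[
 s_{n+1}-s_n=\frac{L(\theta^n)}{\theta^n},
 \qquad
 \norm{\frac{L(\theta^n)}{\theta^n}-\frac{Lg_n}{g_n}}_{1}\longrightarrow0 .
\]
By \eqref{eq:Lg}, \(s_{n+1}-s_n\to c\) in \(L^1(G)\), and hence \(s_n/n\to c\) in
\(L^1(G)\). But \((s_n)\) is bounded in \(L^1\), so \(c=0\) on \(G\). Thus, for
\(g\in M_\theta\), the \(H^1\) function \(S(\theta g)-\theta Sg\) vanishes on a set
of positive measure. It is therefore identically zero.

\step{Step 3: \(S(hf)=hSf\) if \(f,h\in H^\infty\) and \(\ell(f)=\ell(hf)=0\).}
We may assume that \(\norm h_\infty<1\). Fix \(a\in\D\). By
Lemma~\ref{lem:regular}(i), the subspace
\[
 M=\{e\in H^\infty:\ e(a)=\ell(ef)=(S(ef))(a)=0\}
\]
is weak\(^*\) closed. Proposition~\ref{prop:correction}, applied to the zero form,
gives an inner function \(\vartheta\in h+M\). It is nonconstant, since
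\(|\vartheta(a)|=|h(a)|<1\). Also \(\ell(\vartheta f)=\ell(hf)=0\), so
\(f\in M_\vartheta\). By Step~2,
\[
 (S(hf))(a)=(S(\vartheta f))(a)=\vartheta(a)(Sf)(a)=h(a)(Sf)(a).
\]

\step{Step 4: \(V\) is multiplication by a nonconstant inner function.}
Let \(f,g\in H^\infty\cap\ker\ell\), and choose a nonzero \(h\in H^\infty\) with
\(\ell(hfg)=0\). Step~3 gives \(hg\,Sf=S(hfg)=hf\,Sg\), so that
\begin{equation}\label{eq:cross}
 g\,Sf=f\,Sg .
\end{equation}
Fix a nonzero \(g\in H^\infty\cap\ker\ell\). For each \(a\in\D\), the regular
functional
\[
 f\longmapsto g(a)(Sf)(a)-f(a)(Sg)(a)
\]
vanishes on \(H^\infty\cap\ker\ell\). Hence it agrees with a multiple of \(\ell\) on
\(H^\infty\), and by Lemma~\ref{lem:regular}(ii) on all of \(H(Y)\). Thus
\eqref{eq:cross} holds for every \(f\in\ker\ell\). Replacing \(f\) by \(Vf\), we get
\[
 gf=(Vf)\,Sg\qquad(f\in H(Y)).
\]
Put \(\varphi=V1\). Taking \(f=1\) gives \(g=\varphi\,Sg\). In particular \(Sg\ne0\),
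and so
\begin{equation}\label{eq:V}
 Vf=\varphi f\qquad(f\in H(Y)).
\end{equation}

The powers \(\varphi^n=V^n1\) are bounded in \(H^1\), so
\(\norm\varphi_\infty\le1\). Suppose that \(|\varphi|\le r<1\) on a set
\(A\subset\T\) of positive measure. For an outer function \(f\) with
\(|f|=\one_A+\varepsilon\), we would have
\[
 \norm{\one_A}_Y\le\norm f_Y=\norm{\varphi f}_Y
 \le r\norm{\one_A}_Y+\varepsilon\norm1_Y ,
\]
which is false for small \(\varepsilon\). Hence \(\varphi\) is inner. It is
nonconstant because \(V\) is not surjective.

\step{Step 5: the form of \(T\).}
Put \(\psi=T1\). Given \(x\in H(X)\) and \(a\in\D\), let \(b=\varphi(a)\) and write
\(x=x(b)+(z-b)y\), where \(y\in H(X)\). By \eqref{eq:V},
\(Tx=x(b)\psi+(\varphi-b)Ty\). Evaluation at \(a\) shows that
\[
 Tx=\psi\,(x\circ\varphi).
\]
Choose \(x_0,x_1\in H(X)\) with \(Tx_0=1\) and \(Tx_1=z\). Then \(x_0\circ\varphi\)
has no zeros and \(z=(x_1\circ\varphi)/(x_0\circ\varphi)\), so \(\varphi\) is
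univalent. By Frostman's theorem, some automorphism composed with \(\varphi\) is
a Blaschke product, necessarily of degree one. Thus \(\varphi\) is an
automorphism. Both \(\psi\) and \(1/\psi=x_0\circ\varphi\) belong to \(H^1\), so
\(\psi\) is outer.

Finally, let \(g\in L^\infty\). Apply \(T\) to an outer function with modulus
\(|g|+\varepsilon\) and let \(\varepsilon\to0\). We obtain
\begin{equation}\label{eq:lattice}
 \norm{\psi\,(g\circ\varphi)}_Y=\norm g_X .
\end{equation}
By the Fatou property, \eqref{eq:lattice} holds for every measurable \(g\), with
infinite values allowed. The map \(g\mapsto\psi\,(g\circ\varphi)\) is a bijection
of the space of measurable functions, so it carries \(X\) isometrically onto
\(Y\). This proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main-proof}

We first verify the hypothesis of Theorem~\ref{thm:general}.

\begin{lemma}\label{lem:symmetric}
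Every symmetric space \(Y\ne L^2\) is nonquadratic, with \(G=\T\).
\end{lemma}

\begin{proof}
Let \(\mathcal S_n\) be the space of real functions that are constant on each of
the \(2^n\) dyadic arcs of measure \(2^{-n}\), and let \(\mathbb E_n\) be the
corresponding averaging operator. Let \(w\in\mathcal S_n\) be strictly positive,
with \(\norm w_Y=1\). By the Hahn--Banach theorem there is \(v\in\mathcal S_n\)
with
\[
 \int_\T wv\dm=1,\qquad \int_\T gv\dm\le\norm g_Y\quad(g\in\mathcal S_n).
\]
Taking \(g=w\sgn v\) shows that \(v\ge0\). For \(f\in Y\) we have
\(\int|f|v\dm=\int(\mathbb E_n|f|)v\dm\le\norm f_Y\). Hence \((w,v)\) is a norming
pair.

Suppose that \(v/w\) is constant for all these pairs, so that
\(v=w/\norm w_2^2\). Let \(f,g\in\mathcal S_n\) be strictly positive, with
\(\norm f_2=\norm g_2=1\). Taking \(w=f/\norm f_Y\), we find
\[
 \norm g_Y\ge\norm f_Y\int_\T fg\dm
 =\norm f_Y\bigl(1-\tfrac12\norm{f-g}_2^2\bigr).
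\]
The same holds with \(f\) and \(g\) interchanged. So \(\norm\cdot_Y\) has derivative
zero on the strictly positive part of the \(L^2\) unit sphere of
\(\mathcal S_n\). This set is connected and contains \(1\). Therefore the norms of
\(Y\) and \(L^2\) agree on \(\mathcal S_n\). For \(f\in L^1\), martingale convergence
and the Fatou property give \(\norm f_Y=\lim_n\norm{\mathbb E_n|f|}_Y\), and
likewise for \(L^2\). Thus \(Y=L^2\), a contradiction.

Hence there is a norming pair in some \(\mathcal S_n\) for which \(v/w\) takes
distinct values \(\rho_1,\rho_2\) on two dyadic arcs. Let \(A_1,A_2\) be any
disjoint sets with \(m(A_1)=m(A_2)\le2^{-n}\). Rearranging \(w\) and \(v\)
simultaneously, we obtain a norming pair that is constant on each \(A_i\), with
ratio \(\rho_i\) there. Interchanging its values on \(A_1\) and \(A_2\) gives another
norming pair. If \(k\) satisfies the hypothesis of \eqref{eq:nonquadratic},
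subtraction yields
\[
 (\rho_1-\rho_2)\Bigl(\int_{A_1}k\dm-\int_{A_2}k\dm\Bigr)=0 .
\]
Since \(A_1,A_2\) are arbitrary, \(k\) is constant. As \(\int v/w\dm>0\), the
constant is zero.
\end{proof}

It remains to analyze \eqref{eq:lattice}. The idea of moving pieces of a
function between regions where the weight differs is also used in
\cite[Section~7]{KR}. Here it determines the norm exactly, because
\(|\varphi'|\) takes a continuum of values unless \(\varphi\) is a rotation.

\begin{proposition}\label{prop:weights}
Let \(X,Y\) be symmetric spaces, let \(\varphi\) be an automorphism of \(\D\), and
let \(\sigma:\T\to(0,\infty)\) be measurable. Suppose that
\[
 \norm{\sigma\,(g\circ\varphi)}_Y=\norm g_X
\]
for every measurable \(g\). Then \(X=Y\). If \(\varphi\) is a rotation, then
\(\sigma=1\) almost everywhere. Otherwise \(Y=L^p\) for some \(1\le p\le\infty\),
and \(\sigma=|\varphi'|^{1/p}\) almost everywhere.
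\end{proposition}

\begin{proof}
Put \(J=|\varphi'|\) and \(d\nu=J\dm\). Since
\(\norm{\sigma h}_Y=\norm{h\circ\varphi^{-1}}_X\), the number
\(\norm{\sigma h}_Y\) depends only on the distribution of \(|h|\) with respect to
\(\nu\).

By a \emph{list} we mean a finite, possibly empty, sequence \(\mathcal L\) of
pairs \((x_i,t_i)\) of positive numbers with \(|\mathcal L|:=\sum t_i<1\). Let
\(N(\mathcal L)\) be the \(Y\)-norm of a function that equals \(x_i\) on disjoint
sets of measure \(t_i\) and vanishes elsewhere. It is nondecreasing in every
entry and homogeneous in the \(x_i\). Multiplying all the \(t_i\) by \(\kappa\ge1\)
multiplies \(N\) by at most \(\kappa\), because the new function divided by
\(\kappa\) is obtained from the old one by averaging over a partition. It follows
that \(N\) is continuous in the entries.

Let \(\Gamma\) be the set of \((\alpha,\tau)\in(0,\infty)^2\) such that
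\begin{equation}\label{eq:Gamma}
 N(\mathcal L,(x,t))=N(\mathcal L,(\alpha x,\tau t))
 \qquad\text{whenever }|\mathcal L|+\max\{t,\tau t\}<1 .
\end{equation}
This set is closed, contains \((1,1)\), and is stable under coordinatewise
inversion. It is also stable under products. Indeed, if \(\tau\le\tau'\), then
\(\tau\le\max\{1,\tau\tau'\}\), so two replacements can be made in succession,
starting with the one that has the smaller \(\tau\). Thus \(\Gamma\) is a closed
multiplicative group.

Put \(\eta(t)=N((1,t))\). Taking \(\mathcal L\) empty in \eqref{eq:Gamma}, we get
\begin{equation}\label{eq:fundamental}
 \eta(t)=\alpha\,\eta(\tau t)
 \qquad\bigl((\alpha,\tau)\in\Gamma,\ \max\{t,\tau t\}<1\bigr).
\end{equation}
So \(\tau\) determines \(\alpha\), and \(1\le1/\alpha\le\tau\) when \(\tau\ge1\).

\step{Claim: if \((\sigma_1,J_1)\) and \((\sigma_2,J_2)\) lie in the essential
range of \((\sigma,J)\) in \((0,\infty)^2\), then
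\((\sigma_2/\sigma_1,\,J_1/J_2)\in\Gamma\).}

Fix \(\mathcal L\) and \(x,t>0\) with \(|\mathcal L|+t/\min\{J_1,J_2\}<1\). Let
\(\kappa>1\) be so close to \(1\) that
\[
 t_0:=|\mathcal L|+\kappa t/\min\{J_1,J_2\}<1 .
\]
For all large \(n\) there are disjoint sets \(A_1,A_2\) with \(\nu(A_i)=t/n\) and
\(m(A_1\cup A_2)<1-t_0\), such that \(\sigma/\sigma_i\) and \(J/J_i\) lie in
\([1/\kappa,\kappa]\) on \(A_i\). If a simple function \(g\) vanishes on
\(A_1\cup A_2\), then \(g/\sigma+x\one_{A_1}\) and \(g/\sigma+x\one_{A_2}\) have the
same \(\nu\)-distribution. Therefore
\begin{equation}\label{eq:swap}
 \norm{g+x\sigma\one_{A_1}}_Y=\norm{g+x\sigma\one_{A_2}}_Y .
\end{equation}
Put
\[
 P_1=\Bigl(\frac{\sigma_1x}\kappa,\frac t{n\kappa J_1}\Bigr),\qquad
 P_2=\Bigl(\kappa\sigma_2x,\frac{\kappa t}{nJ_2}\Bigr).
\]
Let \(\mathcal L'\) consist of \(\mathcal L\) and \(n-1\) further pairs, each equal
to \(P_1\) or \(P_2\). Since \(|\mathcal L'|\le t_0\), it is represented by a
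function \(g\) vanishing on \(A_1\cup A_2\). By \eqref{eq:swap} and monotonicity,
\(N(\mathcal L',P_1)\le N(\mathcal L',P_2)\). Replacing \(n\) copies of \(P_1\) by
copies of \(P_2\), one at a time, we obtain
\[
 N\Bigl(\mathcal L,\Bigl(\frac{\sigma_1x}\kappa,\frac t{\kappa J_1}\Bigr)\Bigr)
 \le
 N\Bigl(\mathcal L,\Bigl(\kappa\sigma_2x,\frac{\kappa t}{J_2}\Bigr)\Bigr).
\]
Let \(\kappa\to1\), and then interchange the indices. This gives
\[
 N(\mathcal L,(\sigma_1x,t/J_1))=N(\mathcal L,(\sigma_2x,t/J_2)),
\]
which is the claim.

\step{Case 1: \(\varphi\) is a rotation.}
Here \(J=1\). By the claim and \eqref{eq:fundamental}, \(\sigma\) is constant.
Since \(\norm1_X=\norm1_Y=1\), we have \(\sigma=1\), and hence \(X=Y\).

\step{Case 2: \(\varphi\) is not a rotation.}
Now \(J\) takes each value at most twice on \(\T\). Almost every value of
\((\sigma,J)\) lies in the essential range, so this range is uncountable. By the
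claim, \(\Gamma\) is uncountable too. In logarithmic coordinates it is a closed
nondiscrete subgroup of \(\mathbb R^2\), and so it contains a line. In view of
the sentence following \eqref{eq:fundamental},
\[
 \Gamma=\{(\tau^{-1/p},\tau):\tau>0\}
\]
for some \(1\le p\le\infty\). The claim now gives \(\sigma=CJ^{1/p}\) for a constant
\(C\). By the Fatou property \(\eta(t)\to1\) as \(t\to1\), so
\eqref{eq:fundamental} gives \(\eta(t)=t^{1/p}\).

If \(p=\infty\), the indicator of every set of positive measure has norm \(1\), and
so \(Y=L^\infty\). If \(p<\infty\), take a nonempty list \(\mathcal L\) and put
\(x=\max_ix_i\). By \eqref{eq:Gamma}, each pair \((x_i,t_i)\) may be replaced by
\((x,(x_i/x)^pt_i)\). Hence
\[
 N(\mathcal L)=x\,\eta\Bigl(\sum_i(x_i/x)^pt_i\Bigr)
 =\Bigl(\sum_ix_i^pt_i\Bigr)^{1/p},
\]
and the Fatou property gives \(Y=L^p\). In either case,
\[
 \norm g_X=C\norm{J^{1/p}(g\circ\varphi)}_p=C\norm g_p .
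\]
The normalization forces \(C=1\), so \(X=L^p=Y\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(T\) be an isometry of \(H(X)\) onto \(H(Y)\). If both spaces equal \(L^2\),
then \(X=Y\). Otherwise one of them is nonquadratic by
Lemma~\ref{lem:symmetric}. Theorem~\ref{thm:general} then gives
\(Tf=\psi\,(f\circ\varphi)\), with \(\psi\) outer and \eqref{eq:lattice} valid.
Proposition~\ref{prop:weights}, with \(\sigma=|\psi|\), shows that \(X=Y\). The
converse in (i) is trivial.

If \(X\) is none of the spaces \(L^p\), the same proposition shows that \(\varphi\)
is a rotation and \(|\psi|=1\) almost everywhere. Being outer, \(\psi\) is then a
unimodular constant. Conversely, the operators in (ii) are invertible and
preserve the distribution of \(|f|\), so they are surjective isometries.
\end{proof}

For \(X=Y=L^p\), \(p\ne2\), the argument gives \(|\psi|=|\varphi'|^{1/p}\). Hence
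\(\psi=\lambda(\varphi')^{1/p}\), as in Theorem~A.

\section{Proof of Corollary~\ref{cor:variable}}\label{sec:variable}

\begin{proof}[Proof of Corollary~\ref{cor:variable}]
Let \(\mathcal U\) be the open subset of real \(L^\infty\) consisting of the
functions with positive essential infimum. If \(a\in L^1\) and
\(s\in L^\infty\) are real, then \(h\mapsto\int ah^s\dm\) is continuously
differentiable on \(\mathcal U\), with gradient \(ash^{s-1}\). We shall apply the
Lagrange multiplier rule to functionals of this form.

We first show that \(L^{q(\cdot)}\) is nonquadratic if \(G=\{q\ne2\}\) has positive
measure. Let \(w\in\mathcal U\) satisfy \(\int w^q\dm=1\). The inequality
\(|f|^q\ge w^q+qw^{q-1}(|f|-w)\) shows that \(w\) and
\[
 v=qw^{q-1}\Big/\int_\T qw^q\dm
\]
form a norming pair. Let \(k\) satisfy the hypothesis of
\eqref{eq:nonquadratic}; we may assume that \(k\) is real. Then
\(\int kqw^{q-2}\dm=0\) for all such \(w\). The multiplier rule gives constants
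\(\lambda_w\) with
\[
 (q-2)k=\lambda_ww^2\qquad\text{a.e.}
\]
Comparing \(w=1\) with a nonconstant \(w\), we get \((q-2)k=0\), as required. The
same reasoning applies to \(p\), so Theorem~\ref{thm:general} is available.

It remains to decide when \(g\mapsto\psi\,(g\circ\varphi)\) is an isometry of
\(L^{p(\cdot)}\) onto \(L^{q(\cdot)}\). The stated conditions are sufficient, by a
change of variables. Conversely, suppose that the map is such an isometry, and
put \(r=p\circ\varphi\). Since \(p\) is bounded, \(\norm g_{L^{p(\cdot)}}=1\) if and
only if \(\int|g|^p\dm=1\), and similarly for \(q\). Hence, for
\(h\in\mathcal U\),
\begin{equation}\label{eq:modular}
 \int_\T|\varphi'|\,h^r\dm=1
 \quad\Longrightarrow\quad
 \int_\T|\psi|^q\,h^q\dm=1 .
\end{equation}
Call \(h\) admissible if it satisfies the first equality. For admissible \(h\),
the multiplier rule gives
\begin{equation}\label{eq:multiplier}
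 q|\psi|^qh^q=\lambda_h\,r|\varphi'|\,h^r\qquad\text{a.e.}
\end{equation}
The function \(1\) is admissible, so \(h^{q-r}=\lambda_h/\lambda_1\) is constant for
every admissible \(h\).

Let \(0<m(A)<1\). There is an admissible \(h\) that equals \(1\) off \(A\), is
slightly larger than \(1\) on part of \(A\), and is slightly smaller than \(1\) on
the rest of \(A\). For this \(h\) the constant must be \(1\), so \(q=r\) on \(A\).
Since \(A\) is arbitrary, \(q=p\circ\varphi\) almost everywhere. Finally,
\eqref{eq:multiplier} with \(h=1\) gives \(|\psi|^q=\lambda_1|\varphi'|\), and
\eqref{eq:modular} gives \(\lambda_1=1\).
\end{proof}

\end{document}
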